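\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RUCB}{\mathrm{RUCB}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Har}{\mathrm{H}}
\newcommand{\Lip}{\mathrm{L}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\dom}{\mathfrak{d}}
\DeclareMathOperator{\spt}{spt}

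\begin{document}

\title[The Liouville property beyond second countability]{The Liouville property for topological groups\\ beyond second countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the topological version of Furstenberg's conjecture, proved by Schneider and Thom for second-countable groups, extends to separable and to $\omega$-bounded groups. A separable topological group of character less than $\covM$, or any product of such groups, is amenable if and only if it carries a symmetric, fully supported, regular Borel probability measure with trivial Poisson boundary. The bound is optimal: in ZFC, the free group of countably infinite rank has a complete, extremely amenable group topology of character $\covM$ for which every probability measure has non-trivial Poisson boundary. If amenability is replaced by the existence of a Reiter sequence, then the optimal bound is the dominating number.
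\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A random walk on a group has the \emph{Liouville property} if its bounded harmonic functions are constant, that is, if its Poisson boundary is trivial. This can only happen on an amenable group. Furstenberg~\cite{furstenberg} conjectured that every amenable group carries such a walk, which was confirmed by Kaimanovich and Vershik~\cite{KV} for countable groups and by Rosenblatt~\cite{rosenblatt} for $\sigma$-compact locally compact groups. Versions for other structures, such as groupoids~\cite{BK}, have followed. Schneider and Thom~\cite[Theorem~4.7, Corollary~4.8]{ST} dispensed with local compactness. Working with right-uniformly continuous harmonic functions, they showed that every amenable \emph{second-countable} group carries a fully supported, regular probability measure whose convolution powers converge to invariance and whose Poisson boundary is therefore trivial. They asked for an extension to separable or, more generally, $\omega$-bounded groups~\cite[Remark~4.9]{ST}.

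We settle this problem. The answer involves the character $\chi(G)$ of the group and the cardinal $\covM$, the least number of nowhere dense sets covering the real line. This cardinal is uncountable, and under Martin's axiom it equals $2^{\aleph_0}$. The first half of the answer is Theorem~\ref{theorem:main}: \emph{a separable topological group $G$ with $\chi(G)<\covM$ is amenable if and only if it carries a symmetric, fully supported, regular Borel probability measure with trivial Poisson boundary.} The same holds for arbitrary products of such groups, and for groups which are such products modulo a compact normal subgroup. So the theorem covers groups of arbitrarily large character, whatever the value of $\covM$, and its scope includes both the second-countable and the $\sigma$-compact locally compact groups.

The second half is Theorem~\ref{theorem:examples}: \emph{there is a countable, complete, extremely amenable topological group of character $\covM$ on which no probability measure has trivial Poisson boundary.} No set-theoretic hypothesis is needed. The group is algebraically free, and for every measure its uniformly continuous harmonic functions are weak-${}^\ast$ dense among all bounded ones. It does not even admit a \emph{Reiter sequence}, i.e., a sequence of regular probability measures converging to invariance. One might hope to rescue the conjecture by assuming such a sequence to exist. This works for all groups of character below the dominating number $\dom$ (Theorem~\ref{theorem:sequential}), and a second example shows that it fails at~$\dom$. Finally, for $\omega$-bounded groups the conjecture fails already in character $\aleph_1$ (Corollary~\ref{corollary:range}).

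The positive results combine the convolution estimate of Kaimanovich and Vershik, in the form used in~\cite{ST}, with a category argument. For countable discrete groups, Baire generic versions of the Kaimanovich--Vershik construction appear in work of Alpeev~\cite{alpeev}. The closest earlier negative result that we know of is due to Chaudkhari, Juschenko and Schneider~\cite[Section~3]{CJS}, who use non-amenable equivalence relations to produce Liouville actions of a countable group having no symmetric non-degenerate Liouville measure in common. Our examples are built differently. As in the theory of $T$-sequences of Protasov and Zelenyuk~\cite{PZ}, we define a topology by declaring certain elements to be small. We read these elements off graphs of large girth, and we control the character by means of Bartoszy\'nski's description of $\covM$~\cite{bartoszynski}.

The plan of the paper is as follows. Section~\ref{section:reiter} collects background on amenability and harmonic functions, and Section~\ref{section:positive} proves the positive results. In Section~\ref{section:free} we construct a family of extremely amenable topologies on a free group. Two of them are singled out in Section~\ref{section:boundaries}, where we study their harmonic functions. Section~\ref{section:complete} establishes their completeness and deduces the optimality of our bounds.

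\section{Reiter sets and harmonic functions}\label{section:reiter}

In this section we set up notation, mostly following~\cite{ST}, and record three elementary lemmas. We write $\N=\{1,2,\ldots\}$. All topological groups are Hausdorff. The \emph{character} $\chi(G)$ of a topological group $G$ is the least infinite cardinal $\kappa$ such that the neutral element $e$ has a neighbourhood base of size at most $\kappa$. The group is \emph{$\omega$-bounded} if it is covered by countably many translates of each neighbourhood of $e$. A Borel probability measure $\mu$ on $G$ is \emph{regular} if it is inner regular with respect to compact sets, and \emph{symmetric} if it equals its image $\mu^\star$ under inversion.

A uniformly bounded set $H$ of complex functions on $G$ is \emph{UEB} if for every $\epsilon>0$ there is a neighbourhood $U$ of $e$ with $|f(x)-f(y)|\leq\epsilon$ whenever $f\in H$ and $xy^{-1}\in U$. The functions $f$ for which $\{f\}$ is UEB form the $C^\ast$-algebra $\RUCB(G)$, whose state space, with the weak-${}^\ast$ topology, is denoted by $\M(G)$. We view probability measures as states. For $\xi,\nu\in\RUCB(G)^\ast$, $f\in\RUCB(G)$ and $g\in G$, put
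\[
(g\nu)(f)\defeq\nu(x\mapsto f(gx)),\qquad (\Phi_\nu f)(g)\defeq(g\nu)(f),\qquad (\xi\nu)(f)\defeq\xi(\Phi_\nu f).
\]
This product extends the convolution of regular measures. The group $G$ is \emph{amenable} if there is a $G$-invariant state, and \emph{extremely amenable} if there is a multiplicative one. The \emph{UEB topology} on $\RUCB(G)^\ast$ is that of uniform convergence on UEB sets, and a net $(\mu_\iota)$ of states \emph{UEB-converges to invariance} if $g\mu_\iota-\mu_\iota\to0$ in this topology for every $g\in G$.

The \emph{topological centre} $\Lambda(\M(G))$ consists of the states $\mu$ for which $\nu\mapsto\mu\nu$ is continuous on $\M(G)$. For any state $\mu$, let $\Har_\mu(G)\defeq\{f\in\RUCB(G)\mid\Phi_\mu f=f\}$. If $\mu\in\Lambda(\M(G))$, then this space of harmonic functions carries the structure of a commutative $C^\ast$-algebra, and its spectrum is the \emph{Poisson boundary} $\Pi_\mu(G)$, see~\cite[Section~4]{ST}. Thus $\Pi_\mu(G)$ is trivial if and only if $\Har_\mu(G)=\C$. This is the case if $(\mu^n)_{n\in\N}$ UEB-converges to invariance, because $h(g)-h(e)=(g\mu^n-\mu^n)(h)$ for $h\in\Har_\mu(G)$. We will use the following known facts.

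\begin{prop}\label{proposition:known} Let $G$ be a topological group.
\begin{enumerate}
\item[$(1)$] \textup{(\cite[Theorem~3.2]{STfolner})} $G$ is amenable if and only if some net of finitely supported probability measures UEB-converges to invariance.
\item[$(2)$] \textup{(see \cite[Propositions~3.4, 3.5]{ST})} $\Lambda(\M(G))$ contains all regular Borel probability measures, and all Borel probability measures if $G$ is separable.
\item[$(3)$] \textup{(\cite[Proposition~4.6]{ST})} If $\Har_\mu(G)=\C$ for some $\mu\in\Lambda(\M(G))$, then $G$ is amenable.
\item[$(4)$] \textup{(\cite[Corollary~4.8, Section~5]{pachl}; see also~\cite{FN})} If $G$ is $\omega$-bounded and $\mu\in\Lambda(\M(G))$, then $\mu$ is continuous on each UEB set with respect to pointwise convergence.
\end{enumerate}
\end{prop}

Let $\PM(G)$ be the set of continuous right-invariant pseudo-metrics on $G$. For $d\in\PM(G)$, let $\Lip(d)$ be the UEB set of all $1$-Lipschitz functions $(G,d)\to[-1,1]$, and let
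\[
\p_d(\xi)\defeq\sup\{|\xi(f)|\mid f\in\Lip(d)\}\qquad(\xi\in\RUCB(G)^\ast).
\]
We call $\mathcal{D}\subseteq\PM(G)$ a \emph{base} if every neighbourhood of $e$ contains the ball $\{x\mid d(x,e)<2\}$ for some $d\in\mathcal{D}$. By the Birkhoff--Kakutani construction, there is a base of size at most $\chi(G)$.

\begin{lem}\label{lemma:seminorms} Let $G$ be a topological group and let $\mathcal{D}\subseteq\PM(G)$ be a base.
\begin{enumerate}
\item[$(1)$] For $d\in\PM(G)$, $\xi\in\RUCB(G)^\ast$, $\nu\in\M(G)$ and $g,h\in G$,
\[
\p_d(\xi\nu)\leq\p_d(\xi)\leq\|\xi\|,\qquad \p_d(g\nu-h\nu)\leq d(g,h).
\]
\item[$(2)$] For every UEB set $H\subseteq[-1,1]^G$ and every $\epsilon>0$, there is $d\in\mathcal{D}$ such that $\sup_{f\in H}|\xi(f)|\leq\p_d(\xi)+\epsilon\|\xi\|$ for all $\xi\in\RUCB(G)^\ast$. In particular, a bounded net $(\xi_\iota)$ UEB-converges to $0$ if and only if $\p_d(\xi_\iota)\to0$ for all $d\in\mathcal{D}$.
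\end{enumerate}
\end{lem}

\begin{proof} (1) If $f\in\Lip(d)$, then $|f(gx)-f(hx)|\leq d(g,h)$ for all $x$, so $\Phi_\nu f\in\Lip(d)$. Both assertions follow.

(2) Choose $d\in\mathcal{D}$ with $|f(x)-f(y)|\leq\epsilon$ whenever $f\in H$ and $d(x,y)<2$. For $f\in H$, the function $x\mapsto\inf_y(f(y)+d(x,y))$ belongs to $\Lip(d)$ and lies between $f-\epsilon$ and $f$. \end{proof}

The next lemma is a version of a standard argument with Ces\`aro means.

\begin{lem}\label{lemma:cesaro} Let $\mu$ be a regular Borel probability measure on a topological group $G$ and let $\nu_n\defeq\frac1n(\mu+\dots+\mu^n)$. If a linear combination $\xi$ of regular Borel probability measures vanishes on $\Har_\mu(G)$, then $\xi\nu_n\to0$ in the UEB topology. \end{lem}

\begin{proof} Otherwise there are $d\in\PM(G)$, $\epsilon>0$ and, for infinitely many $n$, functions $f_n\in\Lip(d)$ such that $h_n\defeq\Phi_{\nu_n}f_n\in\Lip(d)$ satisfies $|\xi(h_n)|\geq\epsilon$. Note that $\|\Phi_\mu h_n-h_n\|_\infty\leq 2/n$. A subnet of $(h_n)$ converges pointwise to some $h\in\Lip(d)$. By equicontinuity the convergence is uniform on compact sets, so the integrals against any regular probability measure converge. Hence $h\in\Har_\mu(G)$ and $|\xi(h)|\geq\epsilon$, a contradiction. \end{proof}

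\begin{definition} A set of regular Borel probability measures on a topological group is a \emph{Reiter set} if it contains a net that UEB-converges to invariance. A \emph{Reiter sequence} is a sequence of regular Borel probability measures that UEB-converges to invariance. \end{definition}

\begin{lem}\label{lemma:reiter} Let $G$ be a topological group.
\begin{enumerate}
\item[$(1)$] If $G$ is separable and amenable, then $G$ has a countable Reiter set.
\item[$(2)$] Suppose that $G$ has a countable Reiter set (resp., a Reiter sequence). Then there are symmetric, compactly supported, regular probability measures $\gamma_1,\gamma_2,\ldots$ on $G$ such that $\bigcup_k\spt\gamma_k$ is dense and, for all $d\in\PM(G)$, $\epsilon>0$ and compact $C\subseteq G$,
\begin{equation}\label{equation:reiter}
\sup\nolimits_{g\in C}\p_d(g\gamma_k-\gamma_k)<\epsilon
\end{equation}
holds for some $k$ (resp., for all but finitely many $k$).
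\end{enumerate}
\end{lem}

\begin{proof} (1) For fixed $d$ and $g$, the number $\p_d(g\beta-\beta)$ depends continuously on the atoms and weights of a finitely supported measure $\beta$. So, by Proposition~\ref{proposition:known}(1), the finitely supported probability measures with rational weights on a countable dense set form a Reiter set.

(2) Let $(\beta_k)$ list the Reiter set with infinitely many repetitions of each member (resp., be the Reiter sequence). Changing $\beta_k$ by at most $1/k$ in norm, we may assume it to be compactly supported. The assertion about~\eqref{equation:reiter} holds for $(\beta_k)$ and finite $C$. By Lemma~\ref{lemma:seminorms}(1), it follows for compact $C$, and it is inherited by $\gamma_k\defeq\beta_k\beta_k^\star$.

Given $g\in G$, $d\in\PM(G)$ and $\epsilon\in(0,1)$, choose $k$ with $\p_d(g\beta_k-\beta_k)<\epsilon$. Testing against $\min\{1,d(\cdot,\spt\beta_k)\}$, we find $x,y\in\spt\beta_k$ with $d(g,yx^{-1})=d(gx,y)<\epsilon$. As $yx^{-1}\in\spt\gamma_k$, this proves density. \end{proof}

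\section{Furstenberg's conjecture for groups of small character}\label{section:positive}

This section contains our positive results. We use the following descriptions of the two cardinals involved, see~\cite{BJ}. The least number of nowhere dense sets covering the Baire space $\N^\N$ is $\covM$. The least number of compact sets covering $\N^\N$ is $\dom$, which is also the least size of a cofinal subset of $\N^\N$ in the pointwise order. One has $\aleph_1\leq\covM\leq\dom\leq2^{\aleph_0}$.

A measure on a product of two groups need not be Liouville when its marginals are~\cite{kaimanovich,alpeevsecret}. We therefore work with a stronger property, which does pass to products. Let
\[
\tau_m\defeq\tfrac1{m!}-\tfrac1{(m+1)!}\qquad(m\in\N),
\]
so that $\sum_{l\geq m}\tau_l=1/m!$. Given probability measures $\alpha_1,\alpha_2,\ldots$ on $G$ and $k\in\N^n$, we write $\tau_k\defeq\tau_{k_1}\cdots\tau_{k_n}$ and $\alpha_k\defeq\alpha_{k_1}\cdots\alpha_{k_n}$, and we put
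\[
\Delta_n(d,g)\defeq\sum\nolimits_{k\in\N^n}\tau_k\,\p_d(g\alpha_k-\alpha_k)\qquad(d\in\PM(G),\ g\in G).
\]

\begin{definition} A sequence $(\alpha_m)_{m\in\N}$ of symmetric, compactly supported, regular probability measures on $G$ is \emph{absorbing} if its supports increase and have dense union, and $\Delta_n(d,g)\to0$ as $n\to\infty$ for all $d\in\PM(G)$ and $g\in G$. \end{definition}

\begin{remark}\label{remark:absorbing} (1) By Lemma~\ref{lemma:seminorms}, $\Delta_n(d,g)$ is non-increasing in $n$, and it suffices to check the convergence for $d$ in a base and $g$ in a $d$-dense set.

(2) If $(\alpha_m)$ is absorbing, then $\mu\defeq\sum_m\tau_m\alpha_m$ is symmetric, fully supported and regular. Since $\p_d(g\mu^n-\mu^n)\leq\Delta_n(d,g)$, its powers UEB-converge to invariance. \end{remark}

\begin{prop}\label{proposition:absorbing} A topological group $G$ has an absorbing sequence in each of the following cases.
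\begin{enumerate}
\item[\textup{(a)}] $\chi(G)<\covM$ and $G$ has a countable Reiter set.
\item[\textup{(b)}] $\chi(G)<\dom$ and $G$ has a Reiter sequence.
\end{enumerate}
\end{prop}

\begin{proof} Take $(\gamma_k)$ from Lemma~\ref{lemma:reiter}(2) and a base $\mathcal{D}$ with $|\mathcal{D}|\leq\chi(G)$. As $G$ has a dense $\sigma$-compact subset, for each $d\in\mathcal{D}$ there is a countable $d$-dense set $S_d\subseteq G$. For $x\in\N^\N$, define recursively
\[
\alpha^x_m\defeq\left(1-\tfrac1m\right)\gamma_{x(m)}+\tfrac1{m^2}\left(\alpha^x_1+\dots+\alpha^x_{m-1}+\gamma_m\right).
\]
These are symmetric regular probability measures, whose supports are compact, increase and have dense union. Let $\Delta^x_n$ denote the associated quantities. For $m\geq2$, choose $n_m\in\N$ with $(1-1/m!)^{n_m}\leq1/m$ and put
\[
C^x_m\defeq\left(\{e\}\cup\spt\alpha^x_{m-1}\right)^{n_m},\qquad
\eta^x_m(d,g)\defeq\sup\{\p_d(h\alpha^x_m-\alpha^x_m)\mid h\in C^x_m\cup gC^x_m\}.
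\]
Our first claim is the estimate of Kaimanovich and Vershik~\cite[Theorem~4.3]{KV}.

\textit{Claim 1.} $\Delta^x_{n_m}(d,g)\leq2\eta^x_m(d,g)+4/m$.

\textit{Proof of Claim 1.} Let $k\in\N^{n_m}$ have independent entries with law $\tau$. The probability that no entry is at least $m$ is at most $1/m$, and the probability that the first such entry exceeds $m$ is at most $1/(m+1)$. These events contribute at most $4/m$. For all other $k$ we have $\alpha^x_k=\theta\alpha^x_m\theta'$, with probability measures $\theta,\theta'$ such that $\spt\theta\subseteq C^x_m$. By Lemma~\ref{lemma:seminorms}(1),
\[
\p_d(g\alpha^x_k-\alpha^x_k)\leq\p_d(g\theta\alpha^x_m-\alpha^x_m)+\p_d(\theta\alpha^x_m-\alpha^x_m)\leq2\eta^x_m(d,g).
\]
This proves Claim~1.

\textit{Claim 2.} For $d\in\mathcal{D}$, $g\in S_d$ and $p\in\N$, the set
\[
N(d,g,p)\defeq\left\{x\in\N^\N\;\middle|\;\eta^x_m(d,g)\geq1/p\text{ for all }m>4p\right\}
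\]
is nowhere dense in case~(a), and is covered by countably many compact sets in case~(b).

\textit{Proof of Claim 2.} Let $m>4p$ and $s\in\N^{m-1}$. The compact set $C\defeq C^x_m\cup gC^x_m$ is the same for all $x$ extending $s$. If $k$ satisfies~\eqref{equation:reiter} with $\epsilon=1/(2p)$, then every $x$ extending $(s,k)$ has $\eta^x_m(d,g)<\frac1{2p}+\frac2m<\frac1p$, and so lies outside $N(d,g,p)$. In case~(a) such a $k$ exists, which gives the assertion. In case~(b) all but finitely many $k$ qualify. So, for each $s\in\N^{4p}$, the members of $N(d,g,p)$ extending $s$ are branches of a finitely branching tree. This proves Claim~2.

There are at most $\chi(G)$ triples $(d,g,p)$, so some $x$ lies in none of the sets $N(d,g,p)$. By Claim~1, $\inf_n\Delta^x_n(d,g)=0$ for all $d\in\mathcal{D}$ and $g\in S_d$. Remark~\ref{remark:absorbing}(1) shows that $(\alpha^x_m)$ is absorbing. \end{proof}

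\begin{lem}\label{lemma:permanence} The class of topological groups having an absorbing sequence is closed under arbitrary products. It contains $G$ whenever it contains $G/K$ for a compact normal subgroup $K$ of~$G$. \end{lem}

\begin{proof} Let $(\alpha_{i,m})_{m\in\N}$ be absorbing on $G_i$ for $i\in I$, and let $\alpha_m$ be the regular product measure on the compact set $\prod_i\spt\alpha_{i,m}$. These measures are symmetric, and their supports increase and have dense union. The pseudo-metrics $d(x,y)=\sum_{i\in I_0}d_i(x_i,y_i)$, with $I_0\subseteq I$ finite and $d_i\in\PM(G_i)$, form a base. For $k\in\N^n$, the measure $\alpha_k$ is the product of the measures $\alpha_{i,k}$. Translating one coordinate at a time and integrating out the others gives
\[
\p_d(g\alpha_k-\alpha_k)\leq\sum\nolimits_{i\in I_0}\p_{d_i}(g_i\alpha_{i,k}-\alpha_{i,k}).
\]
Hence $(\alpha_m)$ is absorbing.

For the second assertion, put $f^K(xK)\defeq\int_Kf(xz)\,dz$, using normalized Haar measure. A compactly supported regular probability measure $\alpha$ on $G/K$ has the lift $\tilde\alpha(f)\defeq\alpha(f^K)$, whose support is the compact preimage of $\spt\alpha$. Since $K$ is normal, lifting commutes with convolution, inversion and left translation. For $d\in\PM(G)$, the set $\{f^K\mid f\in\Lip(d)\}$ is UEB on $G/K$. So, by Lemma~\ref{lemma:seminorms}(2), the lift of an absorbing sequence is absorbing. \end{proof}

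We arrive at our extension of~\cite[Theorem~4.7, Corollary~4.8]{ST}.

\begin{thm}\label{theorem:main} Let $G$ be a separable topological group of character less than $\covM$. More generally, let $G$ have a compact normal subgroup $K$ such that $G/K$ is a product of an arbitrary family of such groups. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $G$ is amenable.
\item[$(2)$] There is a symmetric, fully supported, regular Borel probability measure on $G$ whose convolution powers UEB-converge to invariance.
\item[$(3)$] There is a symmetric, fully supported, regular Borel probability measure on $G$ with trivial Poisson boundary.
\item[$(4)$] $\Pi_\mu(G)$ is trivial for some $\mu\in\Lambda(\M(G))$.
\end{enumerate}
\end{thm}

\begin{proof} (1)$\Longrightarrow$(2). Each factor of $G/K$ is a continuous homomorphic image of $G$, hence amenable. It has an absorbing sequence by Lemma~\ref{lemma:reiter}(1) and Proposition~\ref{proposition:absorbing}(a). Now apply Lemma~\ref{lemma:permanence} and Remark~\ref{remark:absorbing}(2).

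(2)$\Longrightarrow$(3). This was noted before Proposition~\ref{proposition:known}.

(3)$\Longrightarrow$(4)$\Longrightarrow$(1). These are parts (2) and (3) of Proposition~\ref{proposition:known}. \end{proof}

By the Kakutani--Kodaira theorem, the hypothesis is satisfied by all $\sigma$-compact locally compact groups. The next result needs no separability assumption.

\begin{thm}\label{theorem:sequential} Let $G$ be a topological group with $\chi(G)<\dom$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $G$ has a Reiter sequence.
\item[$(2)$] There is a symmetric, fully supported, regular Borel probability measure on $G$ whose convolution powers UEB-converge to invariance.
\item[$(3)$] Some regular Borel probability measure on $G$ has trivial Poisson boundary.
\end{enumerate}
If $\chi(G)<\covM$, then they are also equivalent to the existence of a countable Reiter set.
\end{thm}

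\begin{proof} Proposition~\ref{proposition:absorbing} and Remark~\ref{remark:absorbing}(2) give (1)$\Longrightarrow$(2) and the last assertion. We know that (2) implies (3). For (3)$\Longrightarrow$(1), apply Lemma~\ref{lemma:cesaro} to $\xi=\delta_g-\delta_e$ for each $g\in G$. \end{proof}

\section{Extremely amenable topologies on a free group}\label{section:free}

The rest of the paper shows that neither bound can be raised. In this section we construct topologies on a free group which are extremely amenable and yet have large uniformly discrete subsets. The combinatorial input is the following. Loops and pairs of parallel edges count as cycles.

\begin{lem}\label{lemma:graphs} Let $E$ be a finite set with $|E|\geq2$ and let $j\in\N$. There is a finite directed graph, with edges labelled by elements of $E$, which has no undirected cycle of length at most $3\cdot2^j$ and has the following properties.
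\begin{enumerate}
\item[\textup{(G1)}] For every colouring of the vertices with $j$ colours, there are a vertex $v$ and edges $v\xrightarrow{g}w_g$ $(g\in E)$ such that all $w_g$ have the same colour.
\item[\textup{(G2)}] There are a non-empty set $W$ of vertices and permutations $\pi_g$ $(g\in E)$ of $W$ such that $v\xrightarrow{g}\pi_g(v)$ is an edge for all $v\in W$ and $g\in E$.
\end{enumerate}
\end{lem}

\begin{proof} By a theorem of Erd\H{o}s and Hajnal~\cite{EH}, there are finite $|E|$-uniform hypergraphs of arbitrarily large girth and chromatic number. In the incidence graph of such a hypergraph, direct the edges from each hyperedge to its members and label them bijectively by $E$. This gives~(G1). The free group on the set $E$ is residually finite, so it has finite quotients whose Cayley graphs have arbitrarily large girth. These satisfy~(G2). Take the disjoint union of one graph of each kind. \end{proof}

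We recursively define disjoint finite sets $V_0,V_1,\ldots$, writing $F_j$ for the free group on $V_0\cup\dots\cup V_j$. Let $V_0$ be a singleton. For $j\geq1$, let $E_j$ be the ball of radius $2^j$ in $F_{j-1}$, let $\Gamma_j$ be a graph as in Lemma~\ref{lemma:graphs} for $E_j$ and $j$, and let $V_j$ be its vertex set. Then
\[
F\defeq\bigcup\nolimits_jF_j=\bigcup\nolimits_jE_j
\]
is free of countably infinite rank, and $E_j^2\subseteq E_{j+1}$. For $1\leq n\leq j$, put
\[
T_{j,n}\defeq\left\{\left(cgvw^{-1}c^{-1}\right)^{\pm1}\;\middle|\;c,g\in E_n,\ v\xrightarrow{g}w\text{ an edge of }\Gamma_j\right\}\subseteq F_j\setminus F_{j-1},
\]
and let $T_{j,0}\defeq\emptyset$. The elements of $T_{j,n}$ are said to have \emph{index} $j$.

Let $\mathcal{R}$ be the set of all functions $r\colon\N\to\N\cup\{0\}$ with $r(j)\leq j$ for all $j$. For $p\in\N$, we write $r\ominus p\defeq\max\{r-p,0\}$. An \emph{$r$-chain} is a finite, possibly empty, sequence $(t_1,\dots,t_m)$ with
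\[
t_s\in T_{j_s,r(j_s)}\quad(1\leq s\leq m),\qquad\sum\nolimits_{s=1}^m2^{-r(j_s)}<1 .
\]
Let $U_r$ be the set of products $t_1\cdots t_m$ of $r$-chains. This set is symmetric, contains $e$ and increases with $r$. For the largest member $j\mapsto j$ of $\mathcal{R}$, we simply speak of \emph{chains} and write $U$. A chain has fewer than $2^j$ terms of index $j$.

\begin{lem}\label{lemma:retraction} Let $0\leq i\leq m$. For any three chains with terms in $F_m$, there is a homomorphism $F_m\to F_i$ which is the identity on $F_i$ and maps all their terms of index greater than $i$ to $e$. \end{lem}

\begin{proof} Let $i<j\leq m$. The terms of index $j$ come from fewer than $3\cdot2^j$ edges of $\Gamma_j$, and these edges form a forest. So there is a map $\phi_j\colon V_j\to F_{j-1}$ with $\phi_j(w)=g\phi_j(v)$ for each such edge $v\xrightarrow{g}w$. It extends to a homomorphism $\phi_j\colon F_j\to F_{j-1}$ which is the identity on $F_{j-1}$, and this kills the terms of index $j$. Take $\phi_{i+1}\circ\dots\circ\phi_m$. \end{proof}

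For $x\in U$ and $i\geq0$, choose a chain with product $x$, delete its terms of index greater than $i$, and let $P_i(x)$ be the product of the remaining terms.

\begin{lem}\label{lemma:truncation} The maps $P_i\colon U\to U\cap F_i$ are well defined, and the following hold.
\begin{enumerate}
\item[$(1)$] $P_i(x)=x$ for $x\in U\cap F_i$. For $r\in\mathcal{R}$, the set $P_i(U_r)=U_r\cap F_i$ consists of the products of the $r$-chains with all indices at most $i$. In particular, it is finite.
\item[$(2)$] If $x,y,xy^{-1}\in U$, then $P_i(xy^{-1})=P_i(x)P_i(y)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof} The homomorphism of Lemma~\ref{lemma:retraction} maps the product of each of the given chains to its truncated product. Applied to two chains for $x$, this shows that $P_i(x)$ is well defined, and equal to $x$ if $x\in F_i$. The rest of~(1) follows because a subsequence of an $r$-chain is an $r$-chain. For~(2), use chains for $x$, $y$ and $xy^{-1}$. \end{proof}

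Let us call a non-empty set $R\subseteq\mathcal{R}$ \emph{admissible} if it consists of unbounded functions and is closed under finite minima and under $r\mapsto r\ominus1$.

\begin{prop}\label{proposition:topology} Let $R\subseteq\mathcal{R}$ be admissible. Then $\{U_r\mid r\in R\}$ is a neighbourhood base at $e$ for a Hausdorff group topology on $F$, and the resulting topological group $F_R$ is extremely amenable. If all members of $R$ tend to infinity, then $F_R$ has a Reiter sequence. \end{prop}

\begin{proof} The concatenation of two $(r\ominus1)$-chains is an $r$-chain, so $U_{r\ominus1}^2\subseteq U_r$. Since $E_pE_n\subseteq E_{n+p}$, we have $cU_{r\ominus p}c^{-1}\subseteq U_r$ for $c\in E_p$. Thus we obtain a group topology. It is Hausdorff because $r\ominus i$ vanishes on $\{1,\dots,i\}$, so that Lemma~\ref{lemma:truncation}(1) gives
\begin{equation}\label{equation:discrete}
U_{r\ominus i}\cap F_i=\{e\}.
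\end{equation}

Let $H\subseteq\RUCB(F_R)$ be UEB, $n\in\N$ and $\epsilon>0$. Choose $r\in R$ with $|f(x)-f(y)|\leq\epsilon$ for $f\in H$ and $xy^{-1}\in U_r$. If $r(j)\geq n$, then $T_{j,n}\subseteq U_r$, and so
\begin{equation}\label{equation:edge}
|f(gv)-f(w)|\leq\epsilon\qquad\bigl(f\in H,\ g\in E_n,\ v\xrightarrow{g}w\text{ an edge of }\Gamma_j\bigr).
\end{equation}
Suppose that $H$ is finite. Colour $F$ with finitely many colours, say $k$, so that each $f\in H$ varies by at most $\epsilon$ on each colour class. Choose $j$ with $r(j)\geq\max\{n,k\}$. Then $j\geq k$, and (G1) and~\eqref{equation:edge} give $v\in V_j$ with $|f(gv)-f(v)|\leq3\epsilon$ for all $f\in H$ and $g\in E_n$. Any accumulation point of the resulting net of states $\delta_v$ is multiplicative and invariant.

Finally, let $\beta_j$ be the uniform measure on the set $W\subseteq V_j$ from~(G2). By~\eqref{equation:edge}, we have $|(g\beta_j-\beta_j)(f)|\leq\epsilon$ for $f\in H$ and $g\in E_n$ as soon as $r(j)\geq n$. This proves the last assertion. \end{proof}

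We now look for uniformly discrete sets. For $c\in F$ and $v\in\bigcup_{j\geq1}V_j$, we say that $x\in F$ \emph{begins with $cv$} if the reduced word of $c$ followed by the letter $v$ is an initial segment of the reduced word of $x$. For $r\in\mathcal{R}$, such a segment is \emph{$r$-critical} if, for some $j\in\N$,
\[
v\in V_j,\qquad r(j)\geq1,\qquad c\in(U_r\cap F_{j-1})E_{r(j)}^2 .
\]

\begin{lem}\label{lemma:critical} Let $r\in\mathcal{R}$ and $j\in\N$. Every $x\in U_r\cap(F_j\setminus F_{j-1})$ begins with an $r$-critical segment $cv$ such that $v\in V_j$. \end{lem}

\begin{proof} By Lemma~\ref{lemma:truncation}(1), $x$ is the product of an $r$-chain with indices at most $j$. The index $j$ must occur, so $r(j)\geq1$. Let $\phi\colon F_j\to F_{j-1}$ be given by Lemma~\ref{lemma:retraction} for this chain, and put
\[
\langle c,v\rangle\defeq cv\phi(v)^{-1}c^{-1}\qquad(c\in F_{j-1},\ v\in V_j).
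\]
If $(cgvw^{-1}c^{-1})^{\pm1}$ is a term of index $j$, then $\phi(w)=g\phi(v)$. Hence that term equals $\langle cg,v\rangle\langle c,w\rangle^{-1}$ or $\langle c,w\rangle\langle cg,v\rangle^{-1}$. Using $u\langle c,v\rangle=\langle uc,v\rangle u$ for $u\in F_{j-1}$, move the terms of smaller index to the right. Their partial products lie in $U_r\cap F_{j-1}$, so we obtain
\[
x=\langle c_1,v_1\rangle\langle c_2,v_2\rangle^{-1}\cdots\langle c_{2m-1},v_{2m-1}\rangle\langle c_{2m},v_{2m}\rangle^{-1}z
\]
with $c_s\in(U_r\cap F_{j-1})E^2_{r(j)}$, $v_s\in V_j$ and $z\in F_{j-1}$. Choose an expression of this form with $m$ minimal. Then $m\geq1$, and $(c_s,v_s)\neq(c_{s+1},v_{s+1})$ for all $s$, since cancelling two adjacent factors preserves the form. Between the letters $v_s^{\pm1}$ and $v_{s+1}^{\mp1}$ stands the element $\phi(v_s)^{-1}c_s^{-1}c_{s+1}\phi(v_{s+1})$ of $F_{j-1}$ if $s$ is odd, and the element $c_s^{-1}c_{s+1}$ if $s$ is even. In both cases it is non-trivial when $v_s=v_{s+1}$. So none of these letters cancels, and $x$ begins with $c_1v_1$. \end{proof}

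The sets $D_n\defeq(U\cap F_{n-1})E_n^2$ $(n\in\N)$ are finite and increase with $n$. It will be essential that they do not depend on $r$. For $r\in\mathcal{R}$, let $X_r$ be the set of all elements of $F$ which do not begin with any $cv$ such that, for some $j\in\N$,
\[
v\in V_j,\qquad r(j)\geq1,\qquad c\in D_{r(j)} .
\]

\begin{prop}\label{proposition:separated} If $r\in\mathcal{R}$ and $x,y\in X_r$ are distinct, then $xy^{-1}\notin U_r$. \end{prop}

\begin{proof} We first show that an element beginning with an $r$-critical segment lies outside $X_r$. Let $cv$ be its shortest such segment, with $v\in V_j$ and $n\defeq r(j)$. Write $c=ug$ with $u\in U_r$ and $g\in E_n^2\subseteq F_{n-1}$. Suppose that $u\in F_i\setminus F_{i-1}$ for some $i\geq n$. By Lemma~\ref{lemma:critical}, $u$ begins with an $r$-critical segment $c'v'$ with $v'\in V_i$. As $g$ involves no letter from $V_i^{\pm1}$, the element $c=ug$ also begins with $c'v'$, contrary to minimality. Hence $u\in F_{n-1}$ and $c\in D_n$, as required.

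Now suppose that $u\defeq xy^{-1}\in U_r$. Since $U_r\cap F_0=\{e\}$, we have $u\in F_j\setminus F_{j-1}$ for some $j\geq1$. The reduced word of $u$ is $x'y'^{-1}$, where $x'$ and $y'$ are initial segments of the reduced words of $x$ and $y$. One of $x',y'$ involves a letter from $V_j^{\pm1}$, and as $U_r$ is symmetric we may assume that $x'$ does. The $r$-critical segment of $u$ given by Lemma~\ref{lemma:critical} ends at the first such letter of $u$. So it is an initial segment of $x'$, and hence of $x$. This contradicts $x\in X_r$. \end{proof}

\section{Two groups without Liouville measures}\label{section:boundaries}

In this section we choose two admissible sets so that random walks spend much of their time in the sets $X_r$. Finite measures on the countable group $F$ are identified with elements of $\ell^1(F)$, and $\|\cdot\|_1$ denotes the norm of this space.

\begin{definition} Let $R\subseteq\mathcal{R}$ be admissible. A sequence $(\alpha_l)_{l\in\N}$ of probability measures on $F$ is \emph{$R$-tame} if, for every $\epsilon>0$, there is $r\in R$ with $\alpha_l(F\setminus X_r)\leq\epsilon$ for infinitely many~$l$. \end{definition}

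\begin{lem}\label{lemma:tame} Let $(\alpha_l)$ be $R$-tame and let $\xi_l\in\ell^1(F)$ be real, with $|\xi_l|\leq C\alpha_l$ for a constant $C$. If $\xi_l\to0$ in the UEB topology of $F_R$, then $\liminf_l\|\xi_l\|_1=0$. \end{lem}

\begin{proof} Given $\epsilon>0$, take $r$ as in the definition and $d\in\PM(F_R)$ with $\{x\mid d(x,e)<2\}\subseteq U_r$. By Proposition~\ref{proposition:separated}, distinct points of $X_r$ have distance at least $2$. Therefore the sign of $\xi_l$, restricted to $X_r$, extends to a member of $\Lip(d)$. It follows that $\|\xi_l\|_1\leq\p_d(\xi_l)+2C\epsilon$ for infinitely many $l$. \end{proof}

The first choice rests on a theorem of Bartoszy\'nski~\cite{bartoszynski} (see also~\cite[Theorem~2.4.1]{BJ}): \emph{there is $B_0\subseteq\N^\N$ of size $\covM$ such that for every $a\in\N^\N$ some $b\in B_0$ satisfies $b(n)\neq a(n)$ for all but finitely many $n$.} We need the following consequence. It is close to the descriptions of $\covM$ by nowhere dense subsets of countable dense sets in~\cite{keremedis,BHH}.

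\begin{lem}\label{lemma:slaloms} For every $h\in\N^\N$ there is $B\subseteq\N^\N$ with $|B|\leq\covM$ and the following property. If $A_l(n)\subseteq\N$ and $|A_l(n)|\leq h(n)$ for all $l,n\in\N$, then there are $b\in B$ and $p\in\N$ such that infinitely many $l$ satisfy $b(n)\notin A_l(n)$ for all $n>p$. \end{lem}

\begin{proof} Partition $\N$ into sets $I_n$ of size $(2n+1)h(n)$ and fix bijections $\iota_n\colon\N^{I_n}\to\N$. Let $B$ consist of the functions $n\mapsto\iota_n(b|_{I_n})$ with $b\in B_0$. Suppose that $S(n)\subseteq\N$ and $|S(n)|\leq|I_n|$ for all $n$. Then there is $a\in\N^\N$ which, for every $n$, agrees with each member of $\iota_n^{-1}(S(n))$ at some point of $I_n$. By the choice of $B_0$, some $b\in B$ therefore satisfies $b(n)\notin S(n)$ for all but finitely many $n$.

Now let the sets $A_l(n)$ be given. Passing to a subsequence in $l$, we may assume that for every $n$ their indicator functions converge pointwise to that of a set $A(n)$, and then $|A(n)|\leq h(n)$. A point outside $A(n)$ lies in only finitely many $A_l(n)$. So, after recursively passing to a further subsequence, $A_l(n)\setminus A(n)$ is disjoint from $A_{l'}(n)$ whenever $l'<l$ and $n\leq l$. Put
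\[
S(n)\defeq A(n)\cup A_1(n)\cup\dots\cup A_{2n}(n),
\]
and choose $b\in B$ and $p\in\N$ with $b(n)\notin S(n)$ for $n>p$. For each $n>p$ there is at most one $l$ with $b(n)\in A_l(n)$, and this $l$ exceeds $2n$. Hence, for every $N$, at least $N$ of the numbers $l\leq2N$ are as required. \end{proof}

Fix such a set $B$ for $h(n)\defeq2^n|D_n|$. Enumerate the finite sequences of positive integers as $(\sigma_j)_{j\in\N}$, in such a way that $\sigma_j$ has length $|\sigma_j|\leq j$. For $b\in B$, define $r_b\in\mathcal{R}$ by
\[
r_b(j)\defeq\max\bigl(\{0\}\cup\{n\leq|\sigma_j|\mid\sigma_j(n)=b(n)\}\bigr).
\]
Let $R_1$ be the closure of $\{r_b\mid b\in B\}$ under finite minima and $r\mapsto r\ominus1$. Given $b_1,\dots,b_m\in B$ and $n\in\N$, there is $j$ with $\sigma_j(n+s)=b_s(n+s)$ for $1\leq s\leq m$, and then $\min_sr_{b_s}(j)>n$. So all members of $R_1$ are unbounded. Thus $R_1$ is admissible, and $|R_1|\leq\covM$.

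Our second admissible set is $R_2\defeq\{r\in\mathcal{R}\mid r(j)\to\infty\}$. For strictly increasing $J\in\N^\N$, it contains the function
\[
r^J(j)\defeq|\{n\in\N\mid J(n)\leq j\}| .
\]
For each $r\in R_2$ we have $r^J\leq r$ whenever $J$ is pointwise large enough. Consequently, the groups
\[
G_1\defeq F_{R_1},\qquad G_2\defeq F_{R_2}
\]
satisfy $\chi(G_1)\leq\covM$ and $\chi(G_2)\leq\dom$.

\begin{prop}\label{proposition:schur} Every sequence of probability measures on $F$ is $R_1$-tame. Consequently, a bounded sequence of real elements of $\ell^1(F)$ which converges to $0$ in the UEB topology of $G_1$ converges to $0$ in norm. \end{prop}

\begin{proof} For $x\in F$ and $n\in\N$, put
\[
S_n(x)\defeq\{\sigma_j(n)\mid|\sigma_j|\geq n,\ x\text{ begins with }cv\text{ for some }c\in D_n,\ v\in V_j\}.
\]
Each $c\in D_n$ contributes at most one element, so $|S_n(x)|\leq|D_n|$. Hence, for any probability measures $\alpha_l$, the sets
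\[
A_l(n)\defeq\left\{k\in\N\;\middle|\;\alpha_l(\{x\mid k\in S_n(x)\})>2^{-n}\right\}
\]
have size at most $h(n)$. Take $b$ and $p$ from Lemma~\ref{lemma:slaloms}. Given $\epsilon>0$, increase $p$ so that $2^{-p}\leq\epsilon$, and let $r\defeq r_b\ominus p\in R_1$.

Suppose that $x\notin X_r$, so that $x$ begins with $cv$, where $v\in V_j$, $r(j)\geq1$ and $c\in D_{r(j)}$. Then $n\defeq r_b(j)$ exceeds $p$, and $c\in D_n$. Therefore $b(n)=\sigma_j(n)\in S_n(x)$. It follows that, for infinitely many $l$,
\[
\alpha_l(F\setminus X_r)\leq\sum\nolimits_{n>p}\alpha_l(\{x\mid b(n)\in S_n(x)\})\leq\sum\nolimits_{n>p}2^{-n}\leq\epsilon .
\]
For the second assertion, apply Lemma~\ref{lemma:tame} to every subsequence. \end{proof}

The group $G_2$ has a Reiter sequence, so only special sequences can be $R_2$-tame. Those coming from random walks are among them.

\begin{prop}\label{proposition:walks} Let $\mu,\theta$ be probability measures on $F$ and let $\nu_n\defeq\frac1n(\mu+\dots+\mu^n)$. Then $(\theta\nu_n)_{n\in\N}$ is $R_2$-tame. \end{prop}

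\begin{proof} Let $Z_m$ be the set of elements whose reduced word has its first letter in $\bigcup_{j\geq m}V_j$. These sets decrease to $\emptyset$, and for fixed $m$ the translates $cZ_m$ $(c\in F_{m-1})$ are pairwise disjoint. Choose $n_1<n_2<\dots$ such that $\nu_{n_l}(cZ_m)$ converges for all $c\in F$ and $m\in\N$, and put
\[
a(c)\defeq\lim\nolimits_m\lim\nolimits_l\nu_{n_l}(cZ_m).
\]
Then $\sum_ca(c)\leq1$. By dominated convergence, every probability measure $\beta$ on $F$ satisfies
\begin{equation}\label{equation:escape}
\lim\nolimits_m\lim\nolimits_l(\beta\nu_{n_l})(cZ_m)=\sum\nolimits_g\beta(g)a(g^{-1}c).
\end{equation}
Since $\|\mu\nu_n-\nu_n\|_1\leq2/n$, we get $a(c)=\sum_g\mu(g)a(g^{-1}c)$. Suppose that $a\neq0$. Then the set on which $a$ is maximal is finite, non-empty and invariant under left multiplication by $g^{-1}$ whenever $\mu(g)>0$. As $F$ is torsion-free, $\mu=\delta_e$. But then $\nu_n=\delta_e$ for all $n$, which gives $a=0$. So $a=0$ in any case.

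Put $\alpha_l\defeq\theta\nu_{n_l}$ and let $c\in F$. By~\eqref{equation:escape}, $\lim_m\lim_l\alpha_l(cZ_m)=0$. Also, $\alpha_l(cZ_m)$ decreases to $0$ in $m$ for each $l$. Hence $\sup_l\alpha_l(cZ_m)\to0$ as $m\to\infty$. Given $\epsilon>0$, we can thus choose a strictly increasing $J\in\N^\N$ with $\sup_l\alpha_l(D_nZ_{J(n)})\leq2^{-n}\epsilon$ for all $n$. For $r\defeq r^J$, the equality $r(j)=n\geq1$ implies $j\geq J(n)$. So $F\setminus X_r\subseteq\bigcup_nD_nZ_{J(n)}$, and $\alpha_l(F\setminus X_r)\leq\epsilon$ for all~$l$. \end{proof}

\begin{cor}\label{corollary:dense} Let $G\in\{G_1,G_2\}$ and let $\mu$ be a probability measure on $F$. Then $\Har_\mu(G)$ is weak-${}^\ast$ dense in the space of all $\mu$-harmonic members of $\ell^\infty(F)$. In particular, $\Har_\mu(G)\neq\C$. \end{cor}

\begin{proof} The space $\Har_\mu(G)$ is closed under complex conjugation. By the Hahn--Banach theorem, it therefore suffices to show that a real $\xi\in\ell^1(F)$ of norm one which vanishes on $\Har_\mu(G)$ vanishes on every bounded $\mu$-harmonic function $f$. By Lemma~\ref{lemma:cesaro}, $\xi\nu_n\to0$ in the UEB topology. Moreover, $|\xi\nu_n|\leq|\xi|\nu_n$, and the latter sequence is tame by Proposition~\ref{proposition:schur} or~\ref{proposition:walks}. Lemma~\ref{lemma:tame} gives $\liminf_n\|\xi\nu_n\|_1=0$. As $\xi(f)=(\xi\nu_n)(f)$ for all $n$, we conclude that $\xi(f)=0$.

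The discrete group $F$ is not amenable, so it carries a non-constant bounded $\mu$-harmonic function by Proposition~\ref{proposition:known}(3). This gives the last assertion. \end{proof}

\section{Completeness and optimality}\label{section:complete}

It is still conceivable that a Liouville measure exists on the completion of $G_1$ or $G_2$, or elsewhere in the topological centre. In this last section we exclude both possibilities and draw our conclusions. Call a state $\mu$ \emph{uniform} if $\mu(f_n)\to0$ for every UEB sequence $(f_n)$ converging to $0$ pointwise.

\begin{prop}\label{proposition:uniform} Let $G\in\{G_1,G_2\}$. Every uniform state $\mu\in\M(G)$ is given by a probability measure on $F$. \end{prop}

\begin{proof} Write $G=F_R$. Fix $\psi\in\RUCB(G)$ with values in $[0,1]$ which vanishes outside $U$, and put $(\psi\cdot\mu)(f)\defeq\mu(\psi f)$. For $f\in\ell^\infty(F)$ and $i\in\N$, let $L_if$ be equal to $\psi\cdot(f\circ P_i)$ on $U$ and to $0$ elsewhere. If $r\in R$ and $xy^{-1}\in U_r$, then
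\begin{equation}\label{equation:modulus}
|L_if(x)-L_if(y)|\leq\|f\|_\infty|\psi(x)-\psi(y)|+\sup\{|f(uz)-f(z)|\mid u\in U_r\cap F_i,\ z\in F\}.
\end{equation}
Indeed, this follows from Lemma~\ref{lemma:truncation} if $x,y\in U$, and otherwise $\psi$ vanishes at $x$ or at $y$. By~\eqref{equation:discrete} and~\eqref{equation:modulus}, $L_if\in\RUCB(G)$. So $\alpha_i(f)\defeq\mu(L_if)$ defines a positive measure $\alpha_i$ of mass $\mu(\psi)$ on the finite set $U\cap F_i$.

\textit{Claim 1.} $\alpha_i\to\psi\cdot\mu$ in the UEB topology.

\textit{Proof of Claim 1.} Let $(f_i)$ be any sequence in a UEB set. By~\eqref{equation:modulus}, the sequence $(L_if_i-\psi f_i)$ is UEB, and by Lemma~\ref{lemma:truncation}(1) it is eventually zero at each point. As $\mu$ is uniform, $\alpha_i(f_i)-\mu(\psi f_i)\to0$. This proves Claim~1.

\textit{Claim 2.} $(\alpha_i)$ is a Cauchy sequence in $\ell^1(F)$.

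\textit{Proof of Claim 2.} Otherwise there are $\epsilon>0$ and $i_1<i_1'<i_2<i_2'<\dots$ such that $\|\alpha_{i_n}-\alpha_{i'_n}\|_1\geq\epsilon$ for all $n$. For $G=G_1$, this contradicts Claim~1 and Proposition~\ref{proposition:schur}.

Let $G=G_2$. Let $Y_n\defeq\{x\in U\mid P_{i_n}(x)\neq P_{i'_n}(x)\}$ and
\[
s_n\defeq\psi\mathbf{1}_{Y_n}=L_{i'_n}\bigl(\mathbf{1}_{F\setminus F_{i_n}}\bigr)\in\RUCB(G).
\]
Since $|L_{i_n}f-L_{i'_n}f|\leq2\|f\|_\infty s_n$, we have $\mu(s_n)\geq\epsilon/2$. The averages
\[
f_k\defeq2^{-k}\sum\nolimits_{2^k<n\leq2^{k+1}}s_n\qquad(k\in\N)
\]
converge to $0$ pointwise and satisfy $\mu(f_k)\geq\epsilon/2$. So it suffices to show that $(f_k)$ is UEB.

Put $m_k\defeq i'_{2^{k+1}}$ and choose $r\in R_2$ such that $r(j)\leq k$ whenever $j\leq m_k$. Let $p\in\N$ and $x,y\in U$ with $u\defeq xy^{-1}\in U_{r\ominus p}$. An $(r\ominus p)$-chain with product $u$ has fewer than $2^{k-p}$ terms of index at most $m_k$. If it has no term with index in $(i_n,i'_n]$, then $P_{i_n}(u)=P_{i'_n}(u)$, and Lemma~\ref{lemma:truncation}(2) shows that $x\in Y_n$ if and only if $y\in Y_n$. As these intervals are disjoint,
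\[
|f_k(x)-f_k(y)|\leq|\psi(x)-\psi(y)|+2^{-p}\qquad(k\in\N).
\]
The same inequality is trivial if $x$ or $y$ lies outside $U$. This proves Claim~2.

By the two claims, $\psi\cdot\mu$ is given by a positive element of $\ell^1(F)$. Right translation preserves UEB sets, so right translates of $\mu$ are uniform. Hence the same conclusion holds if $\psi$ vanishes outside $Ug$ for some $g\in F$. Now enumerate $F=\{g_1,g_2,\ldots\}$, choose $d\in\PM(G)$ with $\{x\mid d(x,e)<2\}\subseteq U$, and put
\[
\psi_0\defeq0,\qquad\psi_n\defeq\max\{0,1-d(\cdot,\{g_1,\dots,g_n\})\}.
\]
Then $\psi_n-\psi_{n-1}$ has values in $[0,1]$ and vanishes outside $Ug_n$. Furthermore, $\mu(1-\psi_n)\to0$ because $\mu$ is uniform. So $\mu=\sum_n(\psi_n-\psi_{n-1})\cdot\mu$ is a sum of positive elements of $\ell^1(F)$ with total mass one. \end{proof}

\begin{thm}\label{theorem:examples} The topological groups $G_1$ and $G_2$ are algebraically free of countably infinite rank, and each $G\in\{G_1,G_2\}$ has the following properties.
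\begin{enumerate}
\item[$(1)$] $G$ is extremely amenable and complete in its right uniformity.
\item[$(2)$] Every $\mu\in\Lambda(\M(G))$ is a probability measure, and $\Har_\mu(G)$ is weak-${}^\ast$ dense in the space of all bounded $\mu$-harmonic functions. In particular, $\Pi_\mu(G)$ is non-trivial and $(\mu^n)_{n\in\N}$ does not UEB-converge to invariance.
\end{enumerate}
Moreover, $G_1$ has character $\covM$ and has no Reiter sequence, while $G_2$ has character $\dom$ and has a Reiter sequence.
\end{thm}

\begin{proof} (1) Extreme amenability was shown in Proposition~\ref{proposition:topology}. Let $\mathcal{C}$ be a right Cauchy filter on $G$, and consider the state $\mu(f)\defeq\lim_{\mathcal{C}}f$. For every UEB set $H$ and $\epsilon>0$ there is $x\in G$ with $|\mu(f)-f(x)|\leq\epsilon$ for all $f\in H$, so $\mu$ is uniform. By Proposition~\ref{proposition:uniform}, $\mu$ is a probability measure on $F$, and so has an atom $g$. For $f\in\RUCB(G)$ we have $\mu(|f-\mu(f)|)=0$, whence $\mu(f)=f(g)$. Taking $f=\min\{1,d(\cdot,g)\}$ for $d\in\PM(G)$ shows that $\mathcal{C}$ converges to $g$.

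(2) Combine Proposition~\ref{proposition:known}(4), Proposition~\ref{proposition:uniform} and Corollary~\ref{corollary:dense}.

By Proposition~\ref{proposition:schur}, a Reiter sequence $(\beta_l)$ for $G_1$ would satisfy $\|g\beta_l-\beta_l\|_1\to0$ for all $g\in F$. This is impossible, as the discrete group $F$ is not amenable. The group $G_2$ has a Reiter sequence by Proposition~\ref{proposition:topology}. We have seen that $\chi(G_1)\leq\covM$ and $\chi(G_2)\leq\dom$, and equality follows from~(2) and Theorems~\ref{theorem:main} and~\ref{theorem:sequential}. \end{proof}

We can now answer both parts of the question in~\cite[Remark~4.9]{ST}. Let us say that a topological group $G$ \emph{has a Liouville measure} if $\Har_\mu(G)=\C$ for some Borel probability measure $\mu$ on~$G$.

\begin{cor}\label{corollary:range} Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[$(1)$] Every separable amenable topological group of character at most $\kappa$ has a Liouville measure if and only if $\kappa<\covM$.
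\item[$(2)$] Every $\omega$-bounded amenable topological group of character at most $\kappa$ has a Liouville measure if and only if $\kappa=\aleph_0$.
\end{enumerate}
\end{cor}

\begin{proof} (1) This follows from Theorems~\ref{theorem:main} and~\ref{theorem:examples}.

(2) A first-countable $\omega$-bounded group is second-countable, so the case $\kappa=\aleph_0$ is the theorem of Schneider and Thom. For the converse, equip $G\defeq\bigoplus_{\omega_1}\mathbb{Z}/2\mathbb{Z}$ with the group topology in which the subgroups $\{x\mid x_b=0\text{ for all }b<a\}$, $a<\omega_1$, form a base at the neutral element. They have countable index, so $G$ is $\omega$-bounded. It has character $\aleph_1$, and it is amenable because it is abelian. Let $\mu$ be a Borel probability measure on $G$. Each point lies in only finitely many of the clopen sets $\{x\mid x_b=1\}$. So, for each $\epsilon>0$, only finitely many of them have measure at least $\epsilon$, and therefore one of them is null. The corresponding function $x\mapsto(-1)^{x_b}$ is a non-constant member of $\Har_\mu(G)$. \end{proof}

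\begin{remark} By Corollary~\ref{corollary:range}(1), Furstenberg's conjecture for separable groups of character $\aleph_1$ is independent of ZFC. It fails under the continuum hypothesis, and it holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$. \end{remark}

\end{document}
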